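\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.2in]{geometry}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\trop}{\mathrm{trop}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\covol}{\operatorname{covol}}
\newcommand{\id}{\operatorname{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Lattice slopes and a Hopf algebra action]{Lattice slopes and the Hopf algebra action on the cohomology of moduli of abelian varieties}
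\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pal and Payne proved that the compactly supported rational cohomology of the moduli spaces of principally polarized abelian varieties is a free module over its weight-zero Hopf algebra, for an action that respects coproducts. We give a short proof. We obtain an action by cutting the Harder--Narasimhan filtration of the period lattice at a fixed slope. The weight-zero subspace is then recovered from one toric chart at the cusp and a count of dimensions. The argument uses no Steinberg modules, $S$-constructions, or bordifications.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}\label{sec:intro}

Write $\cA_g$ for the moduli stack of principally polarized complex abelian varieties of dimension $g$, and set $\cA = \bigsqcup_{g \geq 0} \cA_g$. We take all cohomology with rational coefficients and give $H_c^k(\cA_g)$ bidegree $(g,k)$. Forming the product of two abelian varieties is a proper map $\cA \times \cA \to \cA$, and pullback along it makes $H_c^*(\cA)$ a cocommutative coalgebra.

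Brown, Chan, Galatius, and Payne constructed a product on the weight-zero subcoalgebra $W_0 H_c^*(\cA)$ that makes it a bigraded Hopf algebra \cite[Theorem~1.1]{BCGP}. Our purpose is to give a short proof of the following theorem of Pal and Payne \cite[Theorems~1.1 and~1.5]{PP}.

\begin{theorem}\label{thm:main}
The Hopf algebra $W_0 H_c^*(\cA)$ has a bigraded left action
\[
\mu \colon W_0 H_c^*(\cA) \otimes H_c^*(\cA) \longrightarrow H_c^*(\cA)
\]
such that $\mu$ is a morphism of coalgebras, $H_c^*(\cA)$ is a free bigraded module, and $\mu$ restricts to the product of $W_0 H_c^*(\cA)$.
\end{theorem}

\noindent These are the properties of the action that are used in \cite[\S6]{PP} to bound Betti numbers and the graded pieces of the weight filtration.

\bigskip

The proof starts from the space $\cL = \bigsqcup_{n \geq 0} \cL_n$ of isometry classes of Euclidean lattices. Here $\cL_n = P_n/\GL_n(\ZZ)$, where $P_n$ is the cone of positive definite forms. Orthogonal sum makes $H_c^*(\cL)$ a cocommutative coalgebra, bigraded by rank and degree.

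A Euclidean lattice has a Harder--Narasimhan filtration, whose slopes form a finite configuration on the real line. Cutting the line at a point that is not a slope breaks the lattice into a sublattice and a quotient. For the period lattice of a principally polarized abelian variety, the slopes are symmetric about zero. Cutting at $\pm t$ then produces a Euclidean lattice, from the slopes above $t$, and a smaller abelian variety, from the slopes in $(-t,t)$.

\begin{theorem}\label{thm:cut}
Cutting makes $H_c^*(\cL)$ a bigraded Hopf algebra, and makes $H_c^*(\cA)$ a bigraded left module over it. The action is a morphism of coalgebras.
\end{theorem}

Let $K' \subseteq H_c^*(\cL)$ be the sub-Hopf algebra generated by the primitive elements of rank at least two, and write $\iota(x) = x \cdot 1$ for the action on $1 \in H_c^0(\cA_0)$.

\begin{theorem}\label{thm:split}
The map $\iota$ restricts to an isomorphism of coalgebras from $K'$ onto $W_0 H_c^*(\cA)$. Moreover, there is a bigraded subcoalgebra $Q \subseteq H_c^*(\cA)$, containing $1$, such that the action gives an isomorphism of coalgebras
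\[
K' \otimes Q \xrightarrow{\ \sim\ } H_c^*(\cA).
\]
\end{theorem}

\noindent Thus $W_0 H_c^*(\cA)$ is a tensor factor of the coalgebra $H_c^*(\cA)$. Multiplying in this factor proves Theorem~\ref{thm:main} for every product that makes the coalgebra $W_0 H_c^*(\cA)$ a bigraded Hopf algebra, and in particular for the product of \cite{BCGP}.

\begin{remark}
For the product that $W_0 H_c^*(\cA)$ inherits from $K'$, the resulting action is the cutting action and involves no choices. For another product, it may depend on $Q$. We do not need to compare the cutting product with that of \cite{BCGP}, and we make no claim that our action equals the particular one constructed in \cite{PP}.
\end{remark}

The plan of acting by a Hopf algebra attached to $\GL_n(\ZZ)$, removing its rank-one class, and studying the orbit of $1$ is due to Pal and Payne. They construct their action on symplectic Steinberg homology, using a symplectic $S$-construction. They identify the orbit of $1$ through a series of comparisons with the tropical moduli space, a Kato--Nakayama space, and the Borel--Serre bordification. Miller, Pal, and Patzt give an algebraic construction of a comodule algebra structure on symplectic Steinberg homology, valid over Dedekind domains \cite{MPP}. Theorem~\ref{thm:cut} is a geometric counterpart of these constructions, and of the Hopf algebras in \cite{AMP,BCGP}.

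Two things make the present proof shorter. First, the action is defined on the moduli spaces themselves. The coproduct is the geometric one from the outset, and compatibility with it is checked on points. Second, we never compute $\iota$. We show only that its image \emph{contains} the weight-zero subspace, which is a local statement at the cusp. Injectivity on $K'$ then follows by counting dimensions.

The filtration of a lattice by slopes is due to Stuhler \cite{Stuhler} and Grayson \cite{Grayson}. Rescaling its graded pieces is the geodesic action of Borel and Serre \cite{BorelSerre}, which Grayson also combines with slopes. Cutting the line is modeled on the edgewise subdivision coproduct of \cite{BCGP} and on the familiar interval arguments for labeled configuration spaces \cite{Segal}. Besides the theory of slopes, we rely on standard facts about toroidal compactifications and their dual complexes, Deligne's weight spectral sequence, and the structure theory of connected Hopf algebras. No result of \cite{PP} or \cite{MPP} is used.

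\section{Slopes of Euclidean and symplectic lattices}\label{sec:slopes}

In this section, we recall the canonical filtration of a lattice and show that confining the slopes to an interval does not change compactly supported cohomology.

We use the following conventions. A \emph{partial map} $Y \dashrightarrow Y'$ of locally compact Hausdorff spaces is a proper map from an open subset $U \subseteq Y$ to $Y'$, or equivalently a pointed map of one-point compactifications. It induces a map
\[
H_c^*(Y') \longrightarrow H_c^*(U) \longrightarrow H_c^*(Y),
\]
by pullback and extension by zero. This is compatible with composition and with the K\"unneth isomorphism, and the two ends of a partial map $Y \times [0,1] \dashrightarrow Y'$ induce the same map. Koszul signs are taken with respect to cohomological degree. We replace $\cA_g$ by its coarse space $A_g$, which has the same rational cohomology, and set $A = \bigsqcup_g A_g$.

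\subsection{The canonical filtration}

A \emph{Euclidean lattice} is a finitely generated free abelian group $L$ with a positive definite form $q$ on $L_\RR$. Sublattices and torsion-free quotients carry the induced metrics. For $L \neq 0$, set
\[
s(L) := \frac{\log \covol(L)}{\rank L}.
\]
We call $L$ \emph{semistable} if $s(L') \geq s(L)$ for all nonzero sublattices $L'$.

By \cite{Stuhler} and \cite[\S1, especially Corollary~1.30]{Grayson}, there is a unique filtration
\[
0 = L_0 \subsetneq L_1 \subsetneq \cdots \subsetneq L_m = L
\]
by saturated sublattices such that the quotients $L_i/L_{i-1}$ are semistable and $s(L_i/L_{i-1})$ is strictly increasing in $i$. The points $(\rank L_i, \log\covol L_i)$ are the vertices of the lower convex hull of the points $(\rank L', \log \covol L')$, for $L' \subseteq L$, and $L_i$ is the only sublattice that gives the $i$th vertex.

The \emph{slopes} of $L$ are the numbers $s(L_i/L_{i-1})$, each repeated $\rank(L_i/L_{i-1})$ times. For an open interval $J$, let $L^J$ be the subquotient of $L$ made up of the graded pieces whose slopes lie in $J$.

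\begin{lemma}\label{lem:slopes}
The canonical filtration has the following properties.
\begin{enumerate}
\item We have $(L \oplus L')^J = L^J \oplus (L')^J$. The filtration of $L^\vee$ consists of the annihilators of the $L_i$, and its slopes are the negatives of those of $L$.
\item Listing the slopes in order gives a continuous proper map $\cL_n \to \RR^n$.
\item Each step in the filtration for a metric $q_0$ remains a step in the filtration for all metrics near $q_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The dual of a semistable lattice is semistable, and so is the sum of two semistable lattices of the same slope; see, e.g., \cite[\S\S2 and~4]{Coulangeon}. Hence (1) follows from uniqueness.

If $e^{-2\delta} q_0 \leq q \leq e^{2\delta} q_0$, then the logarithmic covolumes of any rank-$r$ sublattice for $q$ and $q_0$ differ by at most $r\delta$. Thus the convex hull and its slopes vary continuously. A bound on the absolute values of the slopes bounds the covolume from above and the lengths of nonzero vectors from below. Mahler's compactness criterion now gives (2).

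There are only finitely many sublattices of given rank and bounded covolume. So $L_i$, which uniquely minimizes the $q_0$-covolume among sublattices of its rank, still does so for $q$ near $q_0$. By (2), the convex hull still has a vertex at that rank. This proves (3).
\end{proof}

\subsection{The symplectic case}

A \emph{symplectic lattice} is a Euclidean lattice $\Lambda$ with an alternating form $\omega$ that induces an isometry $\Lambda \xrightarrow{\sim} \Lambda^\vee$. Equivalently, $\omega$ is unimodular and the metric comes from a compatible complex structure. Thus $A_g$ is the space of isomorphism classes of symplectic lattices of rank $2g$, and the product of abelian varieties corresponds to orthogonal sum.

The forgetful map $A_g \to \cL_{2g}$ is proper. Indeed, for Gram matrices in a compact subset of $P_{2g}$, the matrix of $\omega$ is integral and bounded, so only finitely many forms $\omega$ occur. For each of them, compatibility is a closed condition. Therefore the slopes also define a proper map on $A_g$.

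By Lemma~\ref{lem:slopes}(1), the slopes of $\Lambda$ are symmetric about zero, and taking $\omega$-orthogonal complements reverses the canonical filtration. Suppose $t > 0$ is not a slope. Then $I = \Lambda^{(-\infty,-t)}$ is isotropic, and
\[
\Lambda^{(-t,t)} = I^\perp/I, \qquad \Lambda^{(t,\infty)} = \Lambda/I^\perp \cong I^\vee.
\]
The first of these is again a symplectic lattice.

\subsection{Moving the slopes}

For a nonempty open interval $J$, let $\cL^J \subseteq \cL$ be the open subset where all slopes lie in $J$. When $J = -J$, define $A^J \subseteq A$ in the same way.

\begin{lemma}\label{lem:move}
Extension by zero gives isomorphisms of bigraded coalgebras
\[
H_c^*(\cL^J) \xrightarrow{\ \sim\ } H_c^*(\cL), \qquad H_c^*(A^J) \xrightarrow{\ \sim\ } H_c^*(A).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:slopes}, orthogonal sum is proper, and $L \oplus L'$ lies in $\cL^J$ exactly when both summands do. So the maps respect coproducts.

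Let $h = h(q)$ be the self-adjoint operator on $L_\RR$ that acts by $s(L_i/L_{i-1})$ on the orthogonal complement $E_i$ of $(L_{i-1})_\RR$ in $(L_i)_\RR$. It depends continuously on $q$. To see this, let $L_\bullet$ be the filtration for $q_0$, and form the spaces $E_i$ using a nearby metric $q$. They vary continuously with $q$. By Lemma~\ref{lem:slopes}(2) and (3), the operator $h(q)$ preserves each $E_i$, and its eigenvalues there tend to the $q_0$-slope of $L_i/L_{i-1}$ as $q \to q_0$.

Let $\phi \colon J \to \RR$ be continuous and strictly increasing. For a metric $q$ with slopes in $J$, define
\[
(\phi_* q)(v) := q\bigl(e^{\phi(h) - h} v\bigr).
\]
This multiplies lengths in the graded piece of slope $s$ by $e^{\phi(s) - s}$, so that piece stays semistable and acquires slope $\phi(s)$. By uniqueness, the filtration is unchanged, and $h(\phi_* q) = \phi(h)$. Hence $\phi_* \colon \cL^J \to \cL^{\phi(J)}$ is a homeomorphism, with inverse $(\phi^{-1})_*$.

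Now choose $\phi$ with $\phi(J) = \RR$, and set $\phi_u = (1-u)\id + u\phi$. The map $(s,u) \mapsto (\phi_u(s),u)$ is an open embedding of $J \times [0,1]$ in $\RR \times [0,1]$. By continuity of $h$, the map $(L,u) \mapsto ((\phi_u)_* L, u)$ is then an open embedding of $\cL^J \times [0,1]$ in $\cL \times [0,1]$. Its inverse, followed by projection, is a partial map $\cL \times [0,1] \dashrightarrow \cL^J$. At $u = 0$ it induces extension by zero, and at $u = 1$ it is a homeomorphism. This proves the assertion for $\cL$.

For a symplectic lattice, the eigenspaces of $h$ for $s$ and $s'$ are $\omega$-orthogonal unless $s + s' = 0$. If $\phi$ is odd, then $e^{\phi(h) - h}$ therefore preserves $\omega$, and $\phi_* q$ is again compatible with $\omega$. The same argument applies to $A$, with $\phi$ chosen odd.
\end{proof}

\section{The module coalgebra structure}\label{sec:module}

In this section, we prove Theorem~\ref{thm:cut} and give the algebraic criterion that will yield freeness. From now on, we write
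\[
K := H_c^*(\cL), \qquad B := H_c^*(A),
\]
and we use Lemma~\ref{lem:move} to identify $H_c^*(\cL^J)$ with $K$ and $H_c^*(A^J)$ with $B$. Both coalgebras are \emph{connected}, meaning that the part of rank or genus zero is $\QQ \cdot 1$.

\subsection{Cutting maps}

Let $J_1$ and $J_2$ be disjoint nonempty open intervals, with $J_1$ to the right of $J_2$. Define
\begin{equation}\label{eq:cutL}
c \colon \cL \dashrightarrow \cL^{J_1} \times \cL^{J_2}, \qquad L \longmapsto (L^{J_1}, L^{J_2}),
\end{equation}
on the open subset where all slopes lie in $J_1 \cup J_2$. If $J_2 = -J_2$, define also
\begin{equation}\label{eq:cutA}
c \colon A \dashrightarrow \cL^{J_1} \times A^{J_2}, \qquad \Lambda \longmapsto (\Lambda^{J_1}, \Lambda^{J_2}),
\end{equation}
on the open subset where all nonnegative slopes lie in $J_1 \cup J_2$. These maps are continuous by Lemma~\ref{lem:slopes}(2) and (3). They are proper because the slopes of the source are those of the two pieces, together with their negatives in the symplectic case. They therefore induce bigraded maps
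\[
K \otimes K \longrightarrow K, \qquad K \otimes B \longrightarrow B,
\]
which we write as $x \otimes y \mapsto x \cdot y$.

The induced maps do not depend on the intervals. Shrinking an interval composes $c$ with a partial map that induces extension by zero, so it has no effect. In \eqref{eq:cutL}, every pair of intervals is a shrinking of $((t,\infty),(-\infty,t))$ for some $t$, and any two of these standard pairs have a common shrinking. In \eqref{eq:cutA}, the same holds for the pairs $((t,\infty),(-t,t))$ with $t > 0$.

Note also that if $J \supseteq J_1 \cup J_2$, then the restriction of $c$ to $\cL^J$, or to $A^J$ when $J = -J$, induces the same product or action.

\begin{proof}[Proof of Theorem~\ref{thm:cut}]
Over the component where $L^{J_1} = 0$, the map $c$ is the identity of $\cL^{J_2}$. Hence $1 \cdot x = x$ in $K$. Similarly, $x \cdot 1 = x$ in $K$ and $1 \cdot b = b$ in $B$.

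For associativity, take $J_1 = (2,3)$, $J_2 = (1,2)$, and $J_3 = (-1,1)$. We may cut along $((1,3), J_3)$ and then cut the first factor along $(J_1,J_2)$. We may also cut along $(J_1, (-2,2))$ and then cut the second factor along $(J_2,J_3)$. The two composites have the same domain and are both given by
\[
L \longmapsto (L^{J_1}, L^{J_2}, L^{J_3}).
\]
This holds for $\cL$ and for $A$, so the product and the action are associative.

Finally, by Lemma~\ref{lem:slopes}(1), $c(L \oplus L')$ is defined exactly when $c(L)$ and $c(L')$ are, and it is then their componentwise sum. Thus the product and the action commute with coproducts, and they clearly preserve counits. In particular, $K$ is a connected bialgebra, and hence a Hopf algebra.
\end{proof}

\subsection{A splitting criterion}

The next statement is a variant of the freeness theorem of Milnor and Moore \cite[Theorem~4.4]{MM}. Cocommutativity allows us to split the coalgebra, and not only the module. We write $(-)^\vee$ for the bigraded dual.

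\begin{proposition}\label{prop:split}
Let $W \subseteq B$ be a bigraded subcoalgebra such that $W^\vee$ is a free graded-commutative algebra. Suppose $\nu \colon W \otimes B \to B$ is a bigraded coalgebra map with
\[
\nu(w \otimes 1) = w, \qquad \nu(1 \otimes b) = b.
\]
Then there is a bigraded subcoalgebra $Q \subseteq B$, containing $1$, such that $\nu$ restricts to an isomorphism $W \otimes Q \xrightarrow{\sim} B$.
\end{proposition}

\begin{proof}
The duals $R = B^\vee$ and $S = W^\vee$ are connected graded-commutative algebras, finite dimensional in each bidegree. Since $S$ is free, the restriction map $r \colon R \to S$ has a bigraded algebra section $\sigma$. Let $\overline R$ be the quotient of $R$ by the ideal generated by $\sigma(S_+)$, where $S_+$ is the augmentation ideal. Consider the algebra map
\[
\Phi \colon R \xrightarrow{\ \nu^\vee\ } S \otimes R \longrightarrow S \otimes \overline R.
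\]
Let $\fm$ be the augmentation ideal of the target. The two identities for $\nu$ give
\[
\Phi(x) \equiv r(x) \otimes 1 + 1 \otimes \bar x \pmod{\fm^2} \qquad (x \in R_+).
\]
Hence $\Phi(\sigma(y)) \equiv y \otimes 1$ for $y \in S_+$, and $\Phi(x - \sigma r(x)) \equiv 1 \otimes \bar x$ for $x \in R_+$. These elements span $\fm/\fm^2$, so $\Phi$ is surjective.

On the other hand, lifts of a homogeneous basis of $\overline R$ generate $R$ as a module over $\sigma(S)$, by induction on the genus. So $\dim R \leq \dim (S \otimes \overline R)$ in each bidegree, and $\Phi$ is an isomorphism. Take $Q = \overline R^\vee$.
\end{proof}

\section{Weight-zero classes near the cusp}\label{sec:cusp}

In this section, we prove the following two propositions. The first is known \cite[Proposition~4.4]{BCGP}, and we include its short proof. The second is the only information about the action that we need beyond Theorem~\ref{thm:cut}.

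\begin{proposition}\label{prop:count}
For $g \geq 1$ and all $k$, we have
\[
\dim H_c^k(\cL_g) = \dim W_0 H_c^k(A_g) + \dim W_0 H_c^{k-1}(A_{g-1}).
\]
\end{proposition}

\begin{proposition}\label{prop:contain}
The image of $\iota \colon H_c^*(\cL_g) \to H_c^*(A_g)$ contains $W_0 H_c^*(A_g)$.
\end{proposition}

\noindent The second statement is trivial for $g = 0$, so we fix $g \geq 1$ throughout.

\subsection{Toroidal compactifications}\label{sec:toroidal}

Let $\Gamma \subseteq \Sp_{2g}(\ZZ)$ be the principal congruence subgroup of level $3$, with finite quotient $G$. Set $A' = \Gamma \backslash \fH_g$, where $\fH_g$ is the Siegel upper half-space. Then $H_c^*(A_g) = H_c^*(A')^G$, compatibly with weights.

Let $P_g^{\mathrm{rt}}$ be the cone of positive semidefinite forms with rational kernel. Choose a $\GL_g(\ZZ)$-admissible fan $\Delta$ with support $P_g^{\mathrm{rt}}$ such that the associated toroidal compactification $X$ of $A'$ is smooth and projective, and $D = X \smallsetminus A'$ has simple normal crossings. For the existence of such fans, see \cite[Chapters~III--IV]{AMRT}, \cite[Chapters~IV--V]{FC}, and \cite[Proposition~A.3]{Ma}. The group $G$ acts on $(X,D)$.

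A \emph{closed stratum} is a connected component of an intersection of irreducible components of $D$; we include $X$ itself. A cone of $\Delta$ is \emph{interior} if it meets $P_g$. We use two standard facts from the construction of $X$ \cite[Chapter~III, \S\S5--6]{AMRT}; for the first, see also \cite[\S3]{BBCMMW}.

\smallskip
\noindent\textbf{(T1)} The quotient by $G$ of the dual cone complex of $(X,D)$ is the finite generalized cone complex $A_g^\trop = P_g^{\mathrm{rt}}/\GL_g(\ZZ)$, with cones the orbits of cones of $\Delta$. The closed strata that correspond to interior cones make up the fibers of $X$ over the zero-dimensional cusps of $A'$. These fibers are disjoint, and $G$ permutes them transitively.

\smallskip
The zero-dimensional cusps are the $\Gamma$-orbits of Lagrangian direct summands of $\ZZ^{2g}$. Let $D_\infty$ be the fiber over the cusp of $I_0 = \ZZ^g \oplus 0$. The stabilizer of $I_0$ in $\Gamma$ is $3N \rtimes \Gamma_0$, where $N$ is the lattice of symmetric integer matrices and $\Gamma_0 \subseteq \GL_g(\ZZ)$ is the principal congruence subgroup of level $3$. It acts on $\fH_g$ by $Z \mapsto uZu^{\mathsf t} + b$. Let $T_\Delta$ be the torus embedding of $T = N_\CC/3N$ defined by $\Delta$, and let $T_\infty \subseteq T_\Delta$ be the union of the orbits indexed by interior cones.

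\smallskip
\noindent\textbf{(T2)} The set $T_\infty$ has a $\Gamma_0$-invariant open neighborhood $\widetilde O \subseteq T_\Delta$, on which $\Gamma_0$ acts properly discontinuously, such that $O = \widetilde O/\Gamma_0$ is identified with an open neighborhood of $D_\infty = T_\infty/\Gamma_0$ in $X$. This identification extends the map $\fH_g/3N \to A'$ on $\widetilde O \cap T$, and it matches the stratification by torus orbits with the stratification of $(X,D)$.

\subsection{Cocycles of weight zero}

For a closed stratum $S$ of codimension $a$, let $\mathrm{or}_S$ be the top exterior power of the vector space with basis the $a$ components of $D$ containing $S$. Restriction maps, with the usual signs, make the sheaves
\[
\cC^a := \bigoplus_{\operatorname{codim} S = a} \QQ_S \otimes \mathrm{or}_S
\]
into a $G$-equivariant resolution of $j_! \QQ$, where $j \colon A' \hookrightarrow X$. Its complex of global sections $C^\bullet$ is the compactly supported cellular cochain complex of the dual cone complex.

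The spectral sequence of this resolution has $E_1^{a,b} = \bigoplus_S H^b(S) \otimes \mathrm{or}_S$ and converges to $H_c^{a+b}(A')$. It is a spectral sequence of mixed Hodge structures in which row $b$ is pure of weight $b$ \cite{Deligne}. Hence the natural map
\begin{equation}\label{eq:edge}
H^k(C^\bullet) \longrightarrow \mathbb H^k(X, \cC^\bullet) = H_c^k(A')
\end{equation}
is injective, with image $W_0 H_c^k(A')$. Taking $G$-invariants and applying (T1) gives the familiar isomorphism $H_c^k(A_g^\trop) \cong W_0 H_c^k(A_g)$ of \cite[Theorem~3.1]{BBCMMW}.

\begin{proof}[Proof of Proposition~\ref{prop:count}]
The cones that are not interior form the closed subspace $A_{g-1}^\trop \subseteq A_g^\trop$, whose complement is $\cL_g$. Its inclusion extends to the map
\[
A_{g-1}^\trop \times [0,\infty) \longrightarrow A_g^\trop, \qquad (q,t) \longmapsto q \oplus (t).
\]
This is a homogeneous map between cones over compact spaces, and it sends only the origin to the origin, so it is proper. Since $H_c^*([0,\infty)) = 0$, restriction to $A_{g-1}^\trop$ is zero on $H_c^*$. The long exact sequence therefore breaks into short exact sequences
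\begin{equation}\label{eq:ses}
0 \longrightarrow H_c^{k-1}(A_{g-1}^\trop) \longrightarrow H_c^k(\cL_g) \longrightarrow H_c^k(A_g^\trop) \longrightarrow 0,
\end{equation}
and the proposition follows.
\end{proof}

The subcomplex of $(C^\bullet)^G$ supported on interior cones computes $H_c^*(\cL_g)$. So the surjectivity in \eqref{eq:ses} also shows that \emph{every class in $W_0 H_c^*(A_g)$ is represented by a cocycle in $C^\bullet$ supported over the zero-dimensional cusps}. The next lemma shows that such cocycles descend along any proper map that collapses only pieces of strata.

\begin{lemma}\label{lem:descend}
Let $O \subseteq X$ be open, and let $f \colon O \to V$ be a proper surjection onto a locally compact Hausdorff space. Suppose each closed stratum meets $O$ in a union of fibers of $f$, and set $V^\circ = V \smallsetminus f(O \cap D)$. If $z \in C^k$ is a cocycle supported on closed strata contained in $O$, then its class lies in the image of
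\[
H_c^k(V^\circ) \xrightarrow{\ f^*\ } H_c^k(O \cap A') \longrightarrow H_c^k(A').
\]
\end{lemma}

\begin{proof}
Define a complex $\cC_V^\bullet$ on $V$ by the same formula as $\cC^\bullet$, with each $S$ replaced by the closed set $f(S \cap O)$. Then $f^* \cC_V^\bullet = \cC^\bullet|_O$. Since $f$ is surjective and exactness is checked on stalks, $\cC_V^\bullet$ resolves the extension by zero of $\QQ_{V^\circ}$. Naturality of the map from sections to hypercohomology gives a commutative diagram
\[
\begin{tikzcd}
H^k\Gamma_c(V, \cC_V^\bullet) \arrow[r,"f^*"] \arrow[d] & H^k\Gamma_c(O, \cC^\bullet) \arrow[r] \arrow[d] & H^k(C^\bullet) \arrow[d] \\
H_c^k(V^\circ) \arrow[r,"f^*"] & H_c^k(O \cap A') \arrow[r] & H_c^k(A').
\end{tikzcd}
\]
The strata supporting $z$ are compact, and $z$ is constant on each of them. The same constants define a compactly supported cocycle in $\cC_V^k$, whose class maps to that of $z$ along the top row.
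\end{proof}

\subsection{Proof of Proposition~\ref{prop:contain}}

We first describe $\iota$ in coordinates. Cut along $J_1 = (1,\infty)$ and $J_2 = (-1,1)$. Then $\iota$ is induced by $\Lambda \mapsto \Lambda^{(1,\infty)}$, on the open set $U \subseteq A_g$ of lattices with no slope in $[-1,1]$.

A point $Z \in \fH_g$ with imaginary part $Y$ gives the metric
\[
q_Z(m,n) = \overline{(m + Zn)}^{\,\mathsf t}\, Y^{-1} (m + Zn)
\]
on $\ZZ^g \oplus \ZZ^g$. The induced metrics on $I_0$ and $\ZZ^{2g}/I_0$ are $Y^{-1}$ and $Y$. Let $P^{>1} \subseteq P_g$ be the set of forms whose slopes all exceed $1$. By uniqueness of the canonical filtration, $Y \in P^{>1}$ if and only if $Z$ lies over $U$ and the sublattice of slopes less than $-1$ is $I_0$. In that case, $\Lambda^{(1,\infty)} = (\ZZ^g, Y)$.

Let $\cL'$ be the space of $\Gamma$-orbits of pairs consisting of a Lagrangian direct summand $I \subseteq \ZZ^{2g}$ and a metric on $\ZZ^{2g}/I$ with all slopes greater than $1$. It is a disjoint union of copies of $P^{>1}/\Gamma_0$, one for each zero-dimensional cusp, and $\cL'/G = \cL_g^{(1,\infty)}$. The cutting map lifts to a $G$-equivariant partial map
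\[
\pi \colon A' \dashrightarrow \cL',
\]
which over the cusp of $I_0$ is the compact torus bundle $Z \mapsto Y$. On $G$-invariants, $\pi^*$ is $\iota$. By averaging over $G$, it suffices to show that $W_0 H_c^*(A_g)$ lies in the image of $\pi^*$.

We have seen that each class in $W_0 H_c^*(A_g)$ is represented by a cocycle supported over the zero-dimensional cusps. By (T1), this is a sum of cocycles, each supported over one cusp. The image of $\pi^*$ is $G$-stable, so it is enough to treat a cocycle $z$ supported on $D_\infty$.

We claim that $\widetilde O$ in (T2) can be chosen so that $Y \in P^{>1}$ on $\widetilde O \cap T$. Let $\tau$ be an interior cone with primitive ray generators $v_1, \ldots, v_r$. As a point of $T$ approaches a point in the orbit of $\tau$, we have
\[
Y = y_1 v_1 + \cdots + y_r v_r + (\text{a bounded matrix}), \qquad y_i \to +\infty.
\]
Each $v_i$ is positive semidefinite and their sum is positive definite, so the least eigenvalue $\lambda$ of $Y$ tends to infinity. All slopes of $Y$ are at least $\frac12 \log \lambda$, since every sublattice of the standard lattice $\ZZ^g$ has covolume at least $1$. Thus the closure of the $\Gamma_0$-invariant set $\{Y \notin P^{>1}\} \subseteq T$ misses $T_\infty$. Removing it from $\widetilde O$ proves the claim.

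The compact torus $T_c = N_\RR/3N$ preserves $T_\infty$ and is normalized by $\Gamma_0$. Replace $\widetilde O$ by its largest $T_c$-invariant subset, which is open because $T_c$ is compact. The group $T_c \rtimes \Gamma_0$ now acts properly on $\widetilde O$. Hence
\[
f \colon O = \widetilde O/\Gamma_0 \longrightarrow V := \widetilde O/(T_c \rtimes \Gamma_0)
\]
is a proper surjection onto a locally compact Hausdorff space. Each fiber is the image of a $T_c$-orbit, so it is connected and lies in a single open stratum. Therefore Lemma~\ref{lem:descend} applies to $f$ and $z$.

Finally, $Y$ identifies $T/T_c$ with $N_\RR$. So $V^\circ$ is an open subset of $P^{>1}/\Gamma_0 \subseteq \cL'$, with $\pi^{-1}(V^\circ) = O \cap A'$ and $f = \pi$ on this set. The map in Lemma~\ref{lem:descend} is thus extension by zero to $\cL'$, followed by $\pi^*$. Hence the class of $z$ lies in the image of $\pi^*$, as required. \qed

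\section{The weight-zero subspace and freeness}\label{sec:free}

We now complete the proofs of the theorems in the introduction. Write $W = W_0 H_c^*(A)$, and use superscripts for bidegrees.

We need three classical results on connected graded Hopf algebras over $\QQ$. A cocommutative one is the enveloping algebra of its graded Lie algebra of primitives \cite[Theorem~5.18]{MM}. An enveloping algebra has a Poincar\'e--Birkhoff--Witt basis of ordered monomials, in which odd generators have exponent at most one \cite[\S5]{MM}. A commutative one is free as a graded-commutative algebra \cite[Theorem~7.5]{MM}. These apply to our bigraded objects, for instance by giving bidegree $(g,k)$ the single degree $2g + k$.

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Since $\cL_1 \cong \RR$, the rank-one part of $K$ is spanned by one primitive class $\epsilon$, of bidegree $(1,1)$. The primitives of rank at least two form a Lie subalgebra complementary to $\QQ\epsilon$, and $K'$ is its enveloping algebra. As $\epsilon$ is odd, a Poincar\'e--Birkhoff--Witt basis with $\epsilon$ placed last gives
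\[
K = K' \oplus K' \epsilon, \qquad \dim K^{g,k} = \dim (K')^{g,k} + \dim (K')^{g-1,k-1}.
\]
Comparing with Proposition~\ref{prop:count} and using induction on $g$, we find that $K'$ and $W$ have the same finite dimension in each bidegree.

The class $\iota(\epsilon)$ lies in $H_c^1(A_1)$, which vanishes because $A_1 \cong \CC$. By associativity, $\iota(K'\epsilon) = 0$. Proposition~\ref{prop:contain} therefore gives
\[
\iota(K') = \iota(K) \supseteq W.
\]
Since the dimensions of $K'$ and $W$ agree, $\iota$ maps $K'$ bijectively onto $W$. It is a coalgebra map, by Theorem~\ref{thm:cut} and the fact that $1 \in B$ is grouplike.

In particular, $W^\vee \cong (K')^\vee$ is a connected commutative Hopf algebra, and hence is free. The map
\[
\nu \colon W \otimes B \longrightarrow B, \qquad \nu(\iota(x) \otimes b) = x \cdot b \quad (x \in K'),
\]
is a coalgebra map with $\nu(w \otimes 1) = w$ and $\nu(1 \otimes b) = b$. Proposition~\ref{prop:split} now provides $Q$.
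\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have just constructed a bigraded isomorphism of coalgebras
\[
\nu \colon W \otimes Q \xrightarrow{\ \sim\ } B, \qquad \nu(w \otimes 1) = w.
\]
Let $m \colon W \otimes W \to W$ be the product of \cite{BCGP}, or any other product that makes the coalgebra $W$ a bigraded Hopf algebra. Define $\mu$ as the composite
\[
W \otimes B \xrightarrow{\ \id \otimes \nu^{-1}\ } W \otimes W \otimes Q \xrightarrow{\ m \otimes \id\ } W \otimes Q \xrightarrow{\ \nu\ } B.
\]
Each arrow is a bigraded coalgebra map, and hence so is $\mu$. By construction, $\mu$ is an action for which $\nu$ is an isomorphism from the free module $W \otimes Q$ to $B$. For $w, w' \in W$, we have
\[
\mu(w \otimes w') = \nu\bigl(m(w \otimes w') \otimes 1\bigr) = m(w \otimes w'),
\]
so $\mu$ restricts to the product of $W$.
\end{proof}

\end{document}
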